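\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rd}{\,\mathrm{d}}

\begin{document}

\title[Isometric actions on $L_p$-spaces]{Isometric actions on $L_p$-spaces:\\ the snowflake embedding is equivariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Marrakchi and de la Salle: for $0<p\leq q<\infty$, a continuous affine isometric action $\alpha$ of a topological group on an $L_p$ space gives rise to such an action $\beta$ on an $L_q$ space, with $\|\beta_g(0)\|_q^q=\|\alpha_g(0)\|_p^p$. We show that every affine isometry of $L_p$ extends uniquely along the Mendel--Naor embedding of $L_p$ into $L_q$. No ergodic theory is used.
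\end{abstract}
\maketitle

\section{Introduction}

Chatterji, Dru\c{t}u and Haglund \cite{CDH} asked whether the exponents $p$ for which a group has the fixed point property on $L_p$ spaces form an interval. The case of $\ell_p$ was treated by Czuro\'n \cite{Cz} and by Lavy and Olivier \cite{LO}. Marrakchi and de la Salle answered the question, and its analogue for proper actions, with the following result \cite[Theorem 1]{MdlS}. As in their work, $L_p$ spaces are taken over standard $\sigma$-finite measure spaces.

\begin{ThmIntro}[Marrakchi--de la Salle]\label{thm:main}
Let $0<p\leq q<\infty$, and let $\alpha$ be a continuous affine isometric action of a topological group $G$ on an $L_p$ space. Then $G$ has a continuous affine isometric action $\beta$ on an $L_q$ space with
\[ \|\beta_g(0)\|_q^q=\|\alpha_g(0)\|_p^p \qquad (g\in G). \]
\end{ThmIntro}

The only earlier proof that we know is the one in \cite{MdlS}. It first describes $\alpha$ by a nonsingular action and cocycles, using the Banach--Lamperti theorem or, for $p=2$, a Gaussian action. It then builds three successive extensions of this action: a skew product with $\T$, a Maharam extension and a skew product with $\C$. The new cocycle is the coboundary of a bump function on the last extension.

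When there is no group, one formula is enough. Mendel and Naor \cite[Remark 5.10]{MN} observed that a multiple of
\[ f\longmapsto \frac{1-e^{itf(x)}}{|t|^{(p+1)/q}} \]
embeds the snowflake $(L_p,\|\cdot\|_p^{p/q})$ isometrically into $L_q$; see also \cite[Section 5]{AB}. This fact is quoted in \cite{MdlS} as the non-equivariant counterpart of Theorem \ref{thm:main}. Our observation is that this embedding is already equivariant, provided that a Hilbert space is realized as a space of Gaussian variables.

\begin{ThmIntro}\label{thm:ext}
Let $0<p<q<\infty$ and let $E$ be a real or complex $L_p$ space. There is a map $\Phi$ from $E$ to a complex $L_q$ space, with $\Phi(0)=0$ and
\[ \|\Phi(f)-\Phi(h)\|_q^q=\|f-h\|_p^p \qquad (f,h\in E), \]
such that for every $\theta\in\Isom(E)$ there is a unique $\widehat\theta\in\Isom(L_q)$ with $\widehat\theta\circ\Phi=\Phi\circ\theta$. The map $\theta\mapsto\widehat\theta$ is a continuous homomorphism.
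\end{ThmIntro}

Theorem \ref{thm:main} follows: take $\beta=\alpha$ if $p=q$, and $\beta_g=\widehat{\alpha_g}$ if $p<q$, so that $\beta_g(0)=\Phi(\alpha_g(0))$.

To prove Theorem \ref{thm:ext} we check that the differences $\Phi(f)-\Phi(h)$ span a dense subspace, and that isometries of $E$ preserve the norms of their linear combinations. The group law and the continuity are then inherited from $E$. We construct no action on a measure space, and we do not use the classification of the isometries of $L_p$. We only need Lamperti's remark \cite{La} that for $p\neq 2$ they preserve disjointness, whose short proof is recalled below. Gaussian variables also serve for $p=2$ in \cite[Proposition 3.1]{MdlS}. Extending an isometry by comparing integrals of functions of $f_1,\dots,f_n$ is in the spirit of Rudin \cite{Ru} and Hardin \cite{Ha}, although their theorems are not needed here.

Section \ref{section:prelim} fixes the conventions and Section \ref{section:main} contains the proof. That proof gives a complex $L_q$ space, which is the convention of \cite{MdlS}. Section \ref{section:real} is a complement: by adding one variable we obtain a real $L_q$ space, and also the refinement \cite[Theorem 4.3]{MdlS} of Theorem \ref{thm:main}.

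\section{Preliminaries}\label{section:prelim}

\subsection*{Isometric actions}
For an $L_p$ space $E$, we write $\Isom(E)$ for the group of maps $f\mapsto Uf+c$, where $U$ is a surjective linear isometry and $c\in E$. It carries the topology of pointwise convergence, and a continuous affine isometric action of $G$ is a continuous homomorphism $G\to\Isom(E)$. For $p<1$, metric notions refer to the complete distance $\|f-h\|_p^p$.

\subsection*{Disjoint supports}
Let $a,b\in\C$. If $p>2$, the parallelogram identity and the strict convexity of $s\mapsto s^{p/2}$ give
\[ |a+b|^p+|a-b|^p\geq 2\left(|a|^2+|b|^2\right)^{p/2}\geq 2|a|^p+2|b|^p, \]
with equality throughout if and only if $ab=0$. If $p<2$, the same holds with both inequalities reversed. So for $p\neq2$, two functions $f,h\in L_p$ have disjoint supports if and only if
\[ \|f+h\|_p^p+\|f-h\|_p^p=2\|f\|_p^p+2\|h\|_p^p. \]
In particular, linear isometries preserve disjointness of supports \cite{La}.

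\subsection*{The case $p=2$}
We regard an $L_2$ space $E$ as a real Hilbert space. By sending an orthonormal basis to independent standard Gaussian variables on a standard probability space $(X,\mu)$, we identify $E$ with a real subspace of $L_2(X,\mu)$ consisting of centered Gaussian variables. If $U$ is a linear isometry of $E$, the Gaussian vectors $(f_1,\dots,f_n)$ and $(Uf_1,\dots,Uf_n)$ have the same covariance, and hence the same law.

\section{Proof of the main theorem}\label{section:main}

Fix $0<p<q<\infty$ and an $L_p$ space $E$, which we may assume nonzero. Thus $E=L_p(X,\mu)$ if $p\neq2$, and $E\subset L_2(X,\mu)$ is a Gaussian space if $p=2$. In both cases we can fix $f_0\in E$ that is nonzero almost everywhere.

Let $m$ be the measure $C|z|^{-p-2}\rd z$ on $\C\setminus\{0\}$, where $\mathrm{d}z$ is the Lebesgue measure of the plane. Since $|e^{i\re z}-1|\leq\min(2,|z|)$ and $0<p<q$, we can choose $C>0$ so that $\int|e^{i\re z}-1|^q\rd m(z)=1$. Put
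\[ (Y,\nu)=(X\times(\C\setminus\{0\}),\mu\otimes m). \]
For every $f\in E$ and every Borel function $F\colon\C\to[0,\infty)$ with $F(0)=0$, a linear change of the variable $z$ gives
\begin{equation}\label{eq:scaling}
\int_Y F(zf(x))\rd\nu(x,z)=\|f\|_p^p\int F\rd m .
\end{equation}
For $f\in E$, define $e_f\colon Y\to\T$ by
\[ e_f(x,z)=e^{i\re(zf(x))}. \]
We have $e_fe_h=e_{f+h}$, so \eqref{eq:scaling} yields the identity of Mendel and Naor:
\begin{equation}\label{eq:snowflake}
\|e_f-e_h\|_q^q=\|e_{f-h}-1\|_q^q=\|f-h\|_p^p .
\end{equation}

Let $\cB$ be the $\sigma$-algebra generated by the functions $e_f$, and write $L_q=L_q(Y,\cB,\nu)$. This is an $L_q$ space in our sense. Indeed, complete $f_0$ to a dense sequence $(f_n)_{n\in\N}$ in $E$. By \eqref{eq:snowflake} the $e_{f_n}$ generate $\cB$ up to null sets, so they identify $L_q$ with the $L_q$ space of the image of $\nu$ in $\T^\N$. This image is $\sigma$-finite, because the function $\rho=e_{f_0}-1\in L_q$ is nonzero almost everywhere.

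\begin{lemma}\label{lem:dense}
The space $V$ of finite sums $\sum_j\lambda_je_{f_j}$, with $f_j\in E$, $\lambda_j\in\C$ and $\sum_j\lambda_j=0$, is a dense subspace of $L_q$.
\end{lemma}
\begin{proof}
By \eqref{eq:snowflake}, $V\subset L_q$. The linear span $\cA$ of the $e_f$ is a unital algebra of bounded functions which is stable under conjugation and generates $\cB$. By the monotone class theorem, it is dense in the $L_q$ space of every finite measure on $\cB$, in particular in that of $|\rho|^q\nu$. As $\rho\neq0$ almost everywhere, this says that $\rho\cA$ is dense in $L_q$. Finally $\rho\cA\subset V$, because $\rho e_f=e_{f_0+f}-e_f$.
\end{proof}

In this section the next lemma is only used for linear $\varphi$.

\begin{lemma}\label{lem:invariant}
Let $\varphi\colon\T^n\to\C$ be Lipschitz with $\varphi(1,\dots,1)=0$, and let $U$ be a linear isometry of $E$. Then for all $f_1,\dots,f_n\in E$,
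\[ \|\varphi(e_{Uf_1},\dots,e_{Uf_n})\|_q=\|\varphi(e_{f_1},\dots,e_{f_n})\|_q . \]
\end{lemma}
\begin{proof}
If $p=2$, the vectors $(f_j)_j$ and $(Uf_j)_j$ have the same law, so the two integrals over $X$ agree for every fixed $z$.

Let $p\neq2$. By \eqref{eq:snowflake}, both sides are finite and continuous in $f_1,\dots,f_n$. So we may assume that these are simple functions, and write $f_j=\sum_ka_{jk}v_k$ with scalars $a_{jk}$ and finitely many disjointly supported $v_k\in E$. Put
\[ F_k(z)=\big|\varphi\big(e^{i\re(a_{1k}z)},\dots,e^{i\re(a_{nk}z)}\big)\big|^q. \]
By disjointness and \eqref{eq:scaling},
\[ \|\varphi(e_{f_1},\dots,e_{f_n})\|_q^q=\int_Y\sum_kF_k(zv_k(x))\rd\nu(x,z)=\sum_k\|v_k\|_p^p\int F_k\rd m. \]
The $Uv_k$ are disjointly supported too, and have the same norms as the $v_k$. So the same computation for $Uf_j=\sum_ka_{jk}Uv_k$ gives the same value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
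Set $\Phi(f)=e_f-1$. The formula for distances is \eqref{eq:snowflake}. Let $\theta\colon f\mapsto Uf+c$ belong to $\Isom(E)$. Since $e_{\theta f}=e_ce_{Uf}$ and $|e_c|=1$, Lemma \ref{lem:invariant} shows that
\[ \Big\|\sum_j\lambda_je_{\theta f_j}\Big\|_q=\Big\|\sum_j\lambda_je_{f_j}\Big\|_q \qquad\text{whenever }\sum_j\lambda_j=0. \]
Hence $\sum_j\lambda_je_{f_j}\mapsto\sum_j\lambda_je_{\theta f_j}$ is a well-defined linear isometry of $V$ onto itself. By Lemma \ref{lem:dense}, it extends to a surjective linear isometry $\pi_\theta$ of $L_q$. The affine isometry $\widehat\theta(\xi)=\pi_\theta\xi+\Phi(\theta0)$ satisfies
\[ \widehat\theta(\Phi(f))=(e_{\theta f}-e_{\theta0})+(e_{\theta0}-1)=\Phi(\theta f). \]
It is the only one with this property, because the affine hull of $\Phi(E)$ is the dense subspace $V$. By uniqueness, $\theta\mapsto\widehat\theta$ is a homomorphism.

The map $\theta\mapsto\widehat\theta(\xi)$ is continuous for $\xi\in\Phi(E)$ by \eqref{eq:snowflake}. It is then continuous for $\xi\in V$ by taking affine combinations, and for all $\xi\in L_q$ by density, since the $\widehat\theta$ are isometries.
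\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The two proofs are related as follows. In polar coordinates, $(Y,\nu)$ is the space which carries the first two extensions of \cite{MdlS}. (The link between homogeneous measures and Maharam extensions is also known from the theory of stable processes \cite{Roy}.) Here we never have to define an action on $Y$ or to prove its continuity. The third extension disappears because the exponential turns the translation by $c$ into the multiplication by $e_c$, which is already an isometry.
\end{rem}

\section{Real scalars and measure preserving actions}\label{section:real}

The same two lemmas give the more precise statement \cite[Theorem 4.3]{MdlS}.

\begin{thm}
Let $0<p<q<\infty$ and let $\alpha$ be a continuous affine isometric action of $G$ on a real or complex $L_p$ space $E$. There are a continuous measure preserving action $\sigma$ of $G$ on a standard $\sigma$-finite measure space $Z$ and a bounded real function $h$ on $Z$ such that $b(g)=\sigma_g(h)-h$ is a continuous cocycle with values in $L_q(Z)$, and $\|b(g)\|_q^q=\|\alpha_g(0)\|_p^p$ for all $g\in G$. In particular, Theorem \ref{thm:main} holds with real scalars, with $\beta_g(\xi)=\sigma_g(\xi)+b(g)$.
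\end{thm}
\begin{proof}
Let $Z$ be the product of $(Y,\cB,\nu)$, identified with its standard model, and of $\T$ with the Haar measure normalized by $\int_\T|\re u|^q\rd u=1$. Put $k_f(y,u)=ue_f(y)$. Let $W$ be the vector space of all functions $\varphi(k_{f_1},\dots,k_{f_n})$, where $n\geq1$, $f_j\in E$, and $\varphi\colon\T^n\to\C$ is Lipschitz and vanishes on the diagonal. By \eqref{eq:snowflake}, such a function belongs to $L_q(Z)$ and depends continuously on the $f_j$. The space $W$ contains $u^\ell V$ for all $\ell\in\Z$, since $k_0=u$. So it is dense in $L_q(Z)$ by Lemma \ref{lem:dense}.

The norm of $\varphi(k_{f_1},\dots,k_{f_n})$ does not change when the $f_j$ are all translated by $c\in E$, by the change of variable $u\mapsto ue_c(y)$. Nor does it change when a linear isometry is applied to them, by Lemma \ref{lem:invariant} for each fixed $u$. As in the proof of Theorem \ref{thm:ext}, the formula
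\[ \pi_g\,\varphi(k_{f_1},\dots,k_{f_n})=\varphi(k_{\alpha_gf_1},\dots,k_{\alpha_gf_n}) \]
therefore defines a continuous isometric representation of $G$ on $L_q(Z)$. The map $b(g)=\re(k_{\alpha_g0}-k_0)\in W$ is a continuous cocycle for $\pi$, and integrating first in $u$ gives
\[ \|b(g)\|_q^q=\|e_{\alpha_g0}-1\|_q^q=\|\alpha_g(0)\|_p^p. \]

It remains to identify $\pi$. Let $\chi(w)=\min(|w|,|w-1|)$. The relation $\pi_g(\chi\circ\xi)=\chi\circ\pi_g\xi$ holds for $\xi\in W$, and so for all $\xi\in L_q(Z)$. Since $\chi\circ\xi=0$ exactly when $\xi$ is an indicator function, $\pi_g$ permutes the indicators of the sets of finite measure. Being linear and isometric, it preserves the inclusions and the measures of these sets. As $Z$ is standard and $\sigma$-finite, $\pi_g$ is thus induced by an essentially unique measure preserving automorphism $\sigma_g$, and $\sigma$ is a continuous action because $\pi$ is. Finally, $\xi=k_{f_0}-k_0$ is nonzero almost everywhere, and both $\xi$ and $k_0\xi$ lie in $W$. Therefore
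\[ \sigma_g(k_0)=\pi_g(k_0\xi)/\pi_g(\xi)=k_{\alpha_g0}, \]
and $b(g)=\sigma_g(h)-h$ with $h=\re k_0$.
\end{proof}

\end{document}
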